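# End-to-End Learning of Deep Hierarchies via Conservation of the Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that stochastic gradient descent, applied with backpropagation to all layers of a residual network at once, learns hierarchical models of arbitrary depth in polynomial time. In these models each label is a simple function of the input and of earlier labels, in an order unknown to the learner. They include the gate values of every polynomial-size Boolean circuit under every input distribution, so some of them cannot be represented in polylogarithmic depth unless P is contained in non-uniform NC. The previous guarantee for this class required training one layer at a time. Our objective is a clipped logistic loss with trainable margins, weight decay and a Jacobian penalty. The proof shows that the Pontryagin Hamiltonian is nearly constant across layers at every approximate stationary point, with polynomial bounds that are uniform in the depth. We also treat the unmodified logistic loss, for which the gradient flow of an infinitely wide neural ODE learns all circuits of logarithmic depth in polynomial training time.

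## 1 Introduction

Deep residual networks are trained by updating all their layers together, and their success is commonly attributed to depth. A theory of this should exhibit targets that need many layers and prove that joint training finds them efficiently.

Two lines of research each supply half of such a statement. The optimal control approach treats joint training at any depth. In particular, Jabir, Šiška and Szpruch [14] derive a Pontryagin principle for mean-field neural ODEs and obtain convergence rates and generalisation bounds for noisy gradient descent. Their rates need strong regularisation, and smallness of the resulting loss is an assumption. Learning theory, for its part, has identified arbitrarily deep targets that residual networks can learn. This is due to Daniely [6], whose algorithm solves a separate convex problem for each layer.

In this work we use the control approach to learn these targets end to end.

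### 1.1 Overview of the main results

We describe the results informally here. Precise statements are in Section 2.

#### Residual networks as controlled systems

The simplest network we consider is
$$
Z_0=0,\qquad Z_{l+1}=Z_l+\frac1L\Big(A_l\tanh Z_l+A_l'\,(x,1)\Big),\qquad l=0,\dots,L-1. \tag{1}
$$
Here $x\in[-1,1]^d$ is the input, and the signs of $Z_L\in\mathbb R^m$ predict $m$ binary labels. All weights start at zero and are trained with one constant step size.

This is a discretisation of the model of [14] with blocks that are linear in their parameters. For such blocks the state equation sees only the mean of the relaxed control. With a standard Gaussian prior, an entropy penalty of strength $\sigma^2/2$ then reduces to weight decay of strength $\lambda=\sigma^2/2$. We take $\lambda$ polynomially small, and the problem is not convex.

#### Conservation of the Hamiltonian

In a very deep network, a small gradient says little about the last layers, since they carry a small share of its norm. The gradient at the earlier layers may be small simply because the error signal has faded.

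The Hamiltonian connects the two. At an approximate stationary point it is nearly the same at every layer. Its average over the layers is bounded below by minus the training objective. Its value at the output measures how much an additional block could reduce the loss. Hence *an approximately stationary network cannot be improved much by appending a block* (Theorem 1).

#### Generalisation error

Suppose that some levels of a hierarchy have been learnt and the next has not. Then one more block would help, so the network cannot be approximately stationary. This leads to Theorem 2: at every approximate stationary point, the probability of misclassifying any label of the hierarchy is at most the value of the objective.

Theorem 3 is our main result. Online stochastic gradient descent on (1) reaches test error $\varepsilon$ on any circuit with $m$ labelled gates after $\mathrm{poly}(d,m,1/\varepsilon)$ steps. This holds for every depth $L\ge\mathrm{poly}(d,m,1/\varepsilon)$, and neither the step size nor the number of steps depends on $L$.

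Two exponential losses have to be avoided, and they determine our objective. First, backpropagated gradients can grow exponentially with the depth. Second, errors can be multiplied by a constant at each level of the hierarchy. We clip the cost of each example, so that examples with a large cost contribute no gradient. A Jacobian penalty inside the clip removes the first loss, and trainable margins inside the clip remove the second.

The mechanism also works without these devices in an idealised model. For the plain logistic loss with weight decay, the gradient flow of an infinitely wide neural ODE learns circuits of depth $r$ in time polynomial in $2^r$, their size and $1/\varepsilon$ (Theorem 5).

We note three limitations. The polynomials have large degree, which we have not tried to reduce. Each block is linear in its own weights. Finally, as in [6], the intermediate labels appear in the training loss, although they are never fed to the network. Without them, learning circuits is cryptographically hard [16].

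### 1.2 Related work

Beyond the strongly regularised regime of [14], joint training of continuous-depth networks is studied in [3, 4, 7, 8, 11, 17]. These works characterise local minimisers or limit points, identify the limit provided that the flow converges, or establish local Polyak–Łojasiewicz inequalities. They do not give a polynomial-time guarantee for targets that require depth.

The closest result is that of Daniely [6], who introduced the hierarchical models used here. He proves that layerwise training of a residual network with random hidden features, with a specially designed loss, learns them in polynomial time. He also points out that the classes previously shown to be learnable by such algorithms have circuits of logarithmic depth. The recent results [19, 20] use layerwise training as well.

Allen-Zhu and Li [2] analyse joint training for polynomial hierarchies of slowly growing depth. Wies, Levine and Shashua [24] learn polynomial-time computations by giving the true intermediate values to the network as inputs during training. Abbe and Sandon [1] emulate any efficient learner by encoding it in the architecture and initialisation. To our knowledge, Theorem 3 is the first polynomial-time guarantee for joint training of a generic network on targets of polynomial depth.

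Several of our ingredients are known. Conservation of the Hamiltonian along exact extremals is classical, and Jacot and Kaiser [13] use it to study the representations of residual networks. Comparison with an added residual block appears in [23] and in the boosting view of residual networks [12, 18]. Trainable margins come from the $\nu$-support vector machine [22], and the Jacobian penalty from [9]. The accumulation of errors in hierarchical learning was already addressed by Rivest and Sloan [21]. Our passage from stationary points to stochastic gradient descent follows [10].

### 1.3 Examples of hierarchical learning problems

The following examples satisfy Assumptions 1 and 2 of Section 2 for every input distribution. The constants $B$ and $\Lambda$ are those of the assumptions.

**Example 1 (Boolean circuits).** Let $x\in\{-1,1\}^d$. Let $y\in\{-1,1\}^m$ list, in any order, the gate values of a circuit with NOT, AND, OR and majority gates of arbitrary fan-in. Each gate is the sign of an affine function of its parents. This function can be chosen with absolute value at least $1$ on Boolean arguments and with coefficient norm at most $d+m$. For instance, AND of $k$ arguments is given by $\sum_i u_i-k+1$. The assumptions hold for the network (1), with one gate per level and $B=\Lambda=d+m+1$.

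The linearisation of (1) at its initial weights is an affine function of $x$. Learning these targets therefore takes place outside the tangent kernel regime of [15].

**Example 2 (Polynomial threshold hierarchies).** Fix $K$. In the $(r,K,M)$-hierarchies of [6], each label is the sign, with margin $1$, of a polynomial in $x\in[-1,1]^d$ or in earlier labels. The polynomial has degree at most $K$ and coefficient norm at most $M$. Let each block be a trainable matrix applied to the vector of monomials of degree at most $K$ in $(x,\tanh Z_l)$. The assumptions hold with $B=\max(M,1)$ and $\Lambda$ polynomial in $d+m$. The convolutional version in [6] is covered by sharing the matrix across locations and putting all locations of one label in the same level.

## 2 Main results

### 2.1 Statement of the problem

Let $(x,y)$ have law $\mathcal M$ on $\mathcal X\times\{-1,1\}^m$. We write $|\cdot|$ for the Euclidean norm of any array, and apply $\tanh$ coordinatewise. Given a measurable map $\Phi:\mathcal X\times\mathbb R^m\to\mathbb R^{m\times p}$, define the block
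$$
\phi(z,a):=\Phi(x,\tanh z)\,a,\qquad z\in\mathbb R^m,\ a\in\mathbb R^p,
$$
where the dependence on $x$ is suppressed. With $\tau:=1/L$, the network is
$$
Z_0=0,\qquad Z_{l+1}=Z_l+\tau\,\phi(Z_l,a_l),\qquad l=0,\dots,L-1. \tag{2}
$$

The parameters are $\theta=(a,b)$, where $a=(a_l)_{l<L}$ are the weights and $b\in\mathbb R^m$ are the margins. Gradients and Hessians in $\theta$ are taken with respect to the norm
$$
\|\theta\|^2:=\|a\|^2+|b|^2,\qquad \|a\|^2:=\tau\sum_{l<L}|a_l|^2.
$$
Equivalently, they are ordinary gradients and Hessians in the variables $(\sqrt\tau\,a_l)_l$ and $b$.

Let $\ell(t):=\log(1+e^t)$. The running cost and the total cost of one example are
$$
f(z,a):=|\nabla_z\phi(z,a)|^2,\qquad U:=\tau\sum_{l<L}f(Z_l,a_l)+\sum_{j=1}^m\ell(b_j-y_jZ_{L,j}).
$$
We clip the cost with $\psi(u):=1-(1-u)_+^3$. On $[0,\infty)$ this function is concave and $C^2$, with $\psi(0)=0$, $0\le\psi'\le3$ and $|\psi''|\le6$. It equals $1$ on $[1,\infty)$.

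For $\lambda,\mu\in(0,1]$ and $\Gamma>0$, the objective is
$$
\bar J(\theta,x,y):=\psi(U)+\frac\lambda2\|a\|^2+\frac\mu2\sum_{j=1}^m(b_j-\Gamma)^2,\qquad J(\theta):=\mathbb E\,\bar J(\theta,x,y). \tag{3}
$$

### 2.2 Assumptions and theorems

**Assumption 1 (Regularity).** The map $\Phi$ is $C^3$ in its second argument. There is $\Lambda\ge1$ such that $|\nabla_s^k\Phi(x,s)|\le\Lambda$ for $0\le k\le3$, $x\in\mathcal X$ and $s\in[-1,1]^m$.

Throughout, $c$ denotes a fixed polynomial in $m$, $\Lambda$ and $1/\lambda$ with universal coefficients, which may change from line to line. In particular it does not depend on $L$, $\theta$ or $\mathcal M$.

Fix $\theta$ and put $q:=\psi'(U)$. This is a function of $(x,y)$ with values in $[0,3]$, and it vanishes on $\{U\ge1\}$. Define
$$
h(z,P,v):=P\cdot\phi(z,v)+q\,f(z,v).
$$
The adjoint process is given by
$$
P_{L,j}=-q\,y_j\,\ell'(b_j-y_jZ_{L,j}),\qquad P_l=P_{l+1}+\tau\,\nabla_zh(Z_l,P_{l+1},a_l). \tag{4}
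$$
For random vectors $Z,P$ and a deterministic $v\in\mathbb R^p$, the Hamiltonian and its minimum at layer $l$ are
$$
H(Z,P,v):=\mathbb E\,h(Z,P,v)+\frac\lambda2|v|^2,\qquad H_l^\star:=\min_{v\in\mathbb R^p}H(Z_l,P_l,v).
$$

Our first result makes no assumption on the data.

**Theorem 1 (Conservation of the Hamiltonian).** *Let Assumption 1 hold and let $J(\theta)\le1$. Put $\mathcal E:=\|\nabla J(\theta)\|+L^{-1/2}$. Then*

*i) $|H_l^\star-H_L^\star|\le c\,\mathcal E$ for all $0\le l\le L$;*

*ii) $H(Z_L,P_L,v)\ge-J(\theta)-c\,\mathcal E$ for all $v\in\mathbb R^p$.*

Now fix an accuracy $\varepsilon\in(0,1)$ and a bound $B\ge1$, and choose
$$
\Gamma:=14+\log\frac{mB\Lambda}{\varepsilon},\qquad \mu:=\frac{\varepsilon}{16m\Gamma^2},\qquad \lambda:=\frac{\mu^2}{200B^2},\qquad \varepsilon_0:=\frac{\mu}{20mB\Lambda}. \tag{5}
$$
With this choice, $c$ is bounded by a polynomial in $m$, $\Lambda$, $B$ and $1/\varepsilon$.

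**Assumption 2 (Hierarchy).** There are disjoint sets $I_1,\dots,I_r\subset\{1,\dots,m\}$ and vectors $v_1,\dots,v_r\in\mathbb R^p$ with $|v_i|\le B$ such that each map $F^i(x,s):=\Phi(x,s)v_i$ has the following properties.

i) $F^i_j=0$ for $j\notin I_i$.

ii) $F^i$ depends on $s$ only through the coordinates in $I_1\cup\dots\cup I_{i-1}$.

iii) With probability at least $1-\varepsilon_0$, we have $y_jF^i_j(x,y)\ge1$ for all $j\in I_i$.

The learner does not know $r$, the sets $I_i$ or the vectors $v_i$. Labels outside $I:=\bigcup_iI_i$ are arbitrary, and may be pure noise. The test error is
$$
\operatorname{Err}(\theta):=\mathcal M\big(y_jZ_{L,j}\le0\text{ for some }j\in I\big).
$$

**Theorem 2 (Approximate stationary points).** *Let Assumptions 1 and 2 hold, with the parameters (5). There is $\delta=1/c$ such that, for every $L\ge\delta^{-2}$ and every $\theta$,*
$$
\|\nabla J(\theta)\|\le\delta\quad\Longrightarrow\quad\operatorname{Err}(\theta)\le J(\theta).
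$$

A small objective does not by itself imply a small error, because the margins may be negative. In fact we start training at a point where $J\le\varepsilon/4$ and the network outputs zero. Theorem 2 says that the gradient stays large in this sublevel set until the whole hierarchy has been learnt.

### 2.3 Generalisation error

Let $(x^n,y^n)_{n\ge0}$ be independent samples from $\mathcal M$. Online stochastic gradient descent is the recursion
$$
\theta^0=\big(0,(-\Gamma,\dots,-\Gamma)\big),\qquad\theta^{n+1}=\theta^n-\eta\,\nabla\bar J(\theta^n,x^n,y^n). \tag{6}
$$

**Theorem 3 (End-to-end learning).** *Let Assumptions 1 and 2 hold, with the parameters (5). There are $L_0$, $\eta$ and $S$, depending only on $m,\Lambda,B,\varepsilon$, with $L_0$, $1/\eta$ and $S$ bounded by a universal polynomial in $m,\Lambda,B,1/\varepsilon$, such that for every depth $L\ge L_0$*
$$
\frac1S\sum_{n<S}\mathbb E\operatorname{Err}(\theta^n)\le\varepsilon.
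$$

Thus a uniformly chosen iterate has expected test error at most $\varepsilon$. In Examples 1 and 2 with $L=L_0$, the network size, the number of samples and the number of arithmetic operations are all polynomial.

The next standard observation shows that these targets need depth. Its hypothesis is the usual conjecture that efficient computation cannot always be parallelised.

**Proposition 4.** *Suppose that some language in P is not in non-uniform NC, and let $(C_d)$ be polynomial-size circuits for it. For every $k$ there are infinitely many $d$, and distributions on $\{-1,1\}^d$, under which every Boolean circuit of size at most $d^k$ and depth at most $(\log d)^k$ disagrees with the output gate of $C_d$ with probability greater than $1/3$.*

*Proof.* Suppose that this fails for some $k$. For all large $d$, the minimax theorem then gives a random circuit of this size and depth that errs with probability at most $1/3$ on every input. By Hoeffding's inequality and a union bound, the majority of some $O(d)$ such circuits is correct on all inputs. Majority has circuits of polynomial size and logarithmic depth, so the language is in non-uniform NC. ∎

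### 2.4 The unmodified logistic loss

We now remove the clip, the margins and the Jacobian penalty. We pass to infinite depth and width, with residual maps in a reproducing kernel Hilbert space as in [3].

Let $x\in\{-1,1\}^d$, $N:=d+m$ and $u:=(x,\tanh z)/(2\sqrt N)$, so that $|u|\le1/2$. Consider a power series $F(u)=\sum_{n\ge0}\langle F_n,u^{\otimes n}\rangle$ with symmetric tensors $F_n$, and set
$$
\|F\|^2:=\sum_{n\ge0}(n+1)^2|F_n|^2.
$$
The series of finite norm form a Hilbert space $\mathbb A$, whose kernel is $\sum_n(n+1)^{-2}(u\cdot u')^n$. We regard elements of $\mathbb A^m$ as vector fields in $z$ that depend on $x$.

For $V\in L^2([0,1];\mathbb A^m)$, let
$$
\frac{d}{dt}Z_t=V_t(Z_t),\quad Z_0=0,\qquad J^\infty(V):=\mathbb E\sum_{j=1}^m\ell(-y_jZ_{1,j})+\frac\lambda2\int_0^1\|V_t\|^2\,dt.
$$
Let $(V^T)_{T\ge0}$ be the gradient flow of $J^\infty$ started at $V^0=0$.

**Theorem 5.** *Let $y$ list, in any order, the gate values of a circuit of depth $r$ whose gates are arbitrary Boolean functions of at most two arguments. Let $x$ have any distribution and let $\lambda\in(0,1]$. For all training times $T$ outside a set whose Lebesgue measure is bounded by a universal polynomial in $N$ and $1/\lambda$, the network $V^T$ satisfies*
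$$
\mathcal M\big(y_jZ_{1,j}\le0\text{ for some }j\big)\le14\,N^{5/2}\,8^r\sqrt\lambda.
$$

For $r=O(\log N)$, a polynomially small $\lambda$ therefore gives error $\varepsilon$ within polynomial training time.

## 3 Proofs

### 3.1 Outline of the proof of Theorem 1

We first give the idea in continuous depth. This subsection is not used in the proofs.

Run the network faster, so that it completes its computation on $[0,1-t]$. The output is unchanged. The weight decay and the running cost are quadratic in the weights, so both are multiplied by $1/(1-t)$. Since $\psi$ is concave, $J$ increases by at most $tJ+O(t^2)$.

Now fill the free interval $[1-t,1]$ with a block of weight $v$. This changes $J$ by $tH(Z_L,P_L,v)+O(t^2)$. At a minimiser the total change is non-negative, so $H(Z_L,P_L,v)\ge-J$.

This argument does not apply to approximate stationary points. The change of weights is not $O(t)$ in norm, and it is not available at finite depth. We instead compare the minimised Hamiltonians of consecutive layers. Their difference has an antisymmetric leading term, which vanishes when the weights of the layer minimise the Hamiltonian. Strong convexity then bounds this term by the gradient.

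### 3.2 Proof of Theorem 1

Since $J(\theta)\le1$, we have $\|a\|^2\le2/\lambda$. Lemma 6 in Appendix A gives $|P_l|\le c$ for all $l$. The same lemma shows that the $l$-th weight component of $\nabla J$ is
$$
G_l=\nabla_vH(Z_l,P_{l+1},a_l). \tag{7}
$$
By (17) below, $\phi(z,v)$ and its first three $z$-derivatives are bounded by $c|v|$. Hence $f(z,v)$ and its first two $z$-derivatives are bounded by $c|v|^2$. Since $\tau|a_l|\le\sqrt\tau\,\|a\|$, equations (2) and (4) give
$$
|Z_{l+1}-Z_l|+|P_{l+1}-P_l|\le c\,\tau|a_l|(1+|a_l|)\le c\sqrt\tau\,(1+|a_l|). \tag{8}
$$

**Step 1. The weights nearly minimise the Hamiltonian.** The map $v\mapsto H(Z,P,v)$ is the sum of a linear form and the quadratic form $\mathbb E[qf(Z,v)]+\frac\lambda2|v|^2$. It is therefore $\lambda$-strongly convex. Let $w_l$ be the minimiser of $H(Z_l,P_l,\cdot)$. Then $|w_l|\le\Lambda\,\mathbb E|P_l|/\lambda\le c$.

Let $w\in\{w_l,w_{l+1}\}$. The gradient $\nabla_vH(\cdot,\cdot,w)$ vanishes at $(Z_l,P_l)$ or at $(Z_{l+1},P_{l+1})$. The map $\nabla_vh(z,P,w)$ is $c$-Lipschitz in $(z,P)$ on $\{|P|\le c\}$, so (8) gives
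$$
|\nabla_vH(Z_l,P_{l+1},w)|\le c\sqrt\tau\,(1+|a_l|).
$$
By (7) and strong convexity of $H(Z_l,P_{l+1},\cdot)$,
$$
|a_l-w|\le c\big(|G_l|+\sqrt\tau\,(1+|a_l|)\big). \tag{9}
$$

**Step 2. Consecutive layers.** Keep $w\in\{w_l,w_{l+1}\}$ and put $\Pi(v):=\nabla_zh(Z_l,P_{l+1},v)$. Since $h$ is affine in $P$,
$$
h(Z_l,P_l,w)-h(Z_l,P_{l+1},w)=\tau\,\Pi(a_l)\cdot\phi(Z_l,w).
$$
Since $|\nabla_z^2h(\cdot,P_{l+1},w)|\le c$, Taylor's formula gives
$$
\big|h(Z_{l+1},P_{l+1},w)-h(Z_l,P_{l+1},w)-\tau\,\Pi(w)\cdot\phi(Z_l,a_l)\big|\le c\,\tau^2|a_l|^2.
$$
The difference of the two leading terms is $\tau$ times
$$
\Pi(a_l)\cdot\phi(Z_l,w)-\Pi(w)\cdot\phi(Z_l,a_l)=\big(\Pi(a_l)-\Pi(w)\big)\cdot\phi(Z_l,w)+\Pi(w)\cdot\phi(Z_l,w-a_l).
$$
The map $\Pi$ is the sum of a linear map and a quadratic map, both of norm at most $c$. The last expression is therefore at most $c(1+|a_l|)|a_l-w|$ in absolute value. Taking expectations and using (9), we obtain
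$$
|H(Z_{l+1},P_{l+1},w)-H(Z_l,P_l,w)|\le c\,\tau(1+|a_l|)\big(|G_l|+\sqrt\tau\,(1+|a_l|)\big).
$$

The choice $w=w_l$ bounds $H^\star_{l+1}-H^\star_l$ from above, and the choice $w=w_{l+1}$ bounds it from below. By the Cauchy–Schwarz inequality and $\|a\|\le c$,
$$
\sum_{l<L}|H^\star_{l+1}-H^\star_l|\le c\,(\|G\|+\sqrt\tau)\le c\,\mathcal E.
$$
This proves i).

**Step 3. The average over the layers.** Splitting $H$ into its linear and quadratic parts and using (7), we get
$$
H(Z_l,P_{l+1},a_l)=G_l\cdot a_l-\mathbb E[qf(Z_l,a_l)]-\frac\lambda2|a_l|^2.
$$
By (8) and convexity,
$$
\begin{aligned}
H_l^\star&\ge H(Z_l,P_{l+1},w_l)-c\sqrt\tau\,(1+|a_l|)\\
&\ge H(Z_l,P_{l+1},a_l)+G_l\cdot(w_l-a_l)-c\sqrt\tau\,(1+|a_l|)\\
&=G_l\cdot w_l-\mathbb E[qf(Z_l,a_l)]-\frac\lambda2|a_l|^2-c\sqrt\tau\,(1+|a_l|).
\end{aligned}
$$
Concavity of $\psi$ and $\psi(0)=0$ give
$$
q\,\tau\sum_{l<L}f(Z_l,a_l)\le\psi'(U)\,U\le\psi(U).
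$$
Hence $\tau\sum_{l<L}H_l^\star\ge-J(\theta)-c\,\mathcal E$. By i) the same bound holds for $H_L^\star$, which proves ii). ∎

### 3.3 Proof of Theorem 2

We may assume $J(\theta)\le1$, since otherwise there is nothing to prove. Choose $\delta=1/c$ so small that $\delta\le\mu$ and that the error term in Theorem 1 ii) is at most $1$ whenever $\mathcal E\le2\delta$. Then
$$
H(Z_L,P_L,v)\ge-2\qquad\text{for all }v\in\mathbb R^p. \tag{10}
$$

Put $\omega:=4e^{-2(\Gamma-3)}$. From $e^{-\Gamma}\le\Gamma^{-2}$ and (5) we get $\omega\le64e^{-8}\mu/(B\Lambda)\le\mu/(35B\Lambda)$. Consequently
$$
B\Lambda\sqrt m\,\omega\le\tfrac12,\qquad3\Lambda^2\omega^2\le\tfrac\lambda2. \tag{11}
$$

We prove by induction on $i$ that $b_j\ge\Gamma-2$ for all $j\in I_i$. Assume this for all labels in $I_{<i}:=I_1\cup\dots\cup I_{i-1}$, which is empty when $i=1$.

**Step 1. The earlier labels are correct on every example that contributes a gradient.** Suppose $U<1$. Since $\ell(t)>t$, for $k\in I_{<i}$ we have
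$$
y_kZ_{L,k}>b_k-1\ge\Gamma-3. \tag{12}
$$
With $s:=\tanh Z_L$, this gives $|s_k-y_k|\le\omega$ and $1-s_k^2\le\omega$.

The map $F^i$ depends on no other coordinates of $s$, and $|\nabla_sF^i|\le B\Lambda$. By (11), on $\{U<1\}$ we therefore have
$$
|F^i(x,s)-F^i(x,y)|\le\tfrac12,\qquad f(Z_L,v_i)\le(B\Lambda\omega)^2. \tag{13}
$$

**Step 2. The next level has a small residual.** Let
$$
\pi_j:=q\,\ell'(b_j-y_jZ_{L,j})\in[0,3],\qquad W:=\sum_{j\in I_i}\mathbb E\,\pi_j.
$$
Each $\pi_j$ vanishes on $\{U\ge1\}$. On the event in Assumption 2 iii), (13) therefore gives $\pi_jy_jF^i_j(x,s)\ge\pi_j/2$ for $j\in I_i$. Off this event we use $|F^i_j|\le B\Lambda$. By (4) and Assumption 2 i),
$$
-\mathbb E\big[P_L\cdot\phi(Z_L,v_i)\big]=\sum_{j\in I_i}\mathbb E\big[\pi_jy_jF_j^i(x,s)\big]\ge\frac W2-3m\Big(B\Lambda+\frac12\Big)\varepsilon_0\ge\frac W2-\frac\mu4.
$$

Suppose $W\ge\mu$. Then (11) and (13) give, for every $\alpha>0$,
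$$
H(Z_L,P_L,\alpha v_i)\le-\frac{\alpha\mu}4+\alpha^2B^2\Big(3\Lambda^2\omega^2+\frac\lambda2\Big)\le-\frac{\alpha\mu}4+\alpha^2B^2\lambda.
$$
At $\alpha=\mu/(8B^2\lambda)$ the right-hand side equals $-\mu^2/(64B^2\lambda)=-200/64$. This contradicts (10), so $W<\mu$.

**Step 3. The margins of the next level are large.** For $j\in I_i$ we have
$$
-\mu\le-\delta\le\partial_{b_j}J=\mathbb E\,\pi_j+\mu(b_j-\Gamma)\le\mu+\mu(b_j-\Gamma).
$$
Hence $b_j\ge\Gamma-2$, which completes the induction. The constants are the same at every level.

It follows that (12) holds on $\{U<1\}$ for all $k\in I$. Therefore
$$
\operatorname{Err}(\theta)\le\mathcal M(U\ge1)\le\mathbb E\,\psi(U)\le J(\theta).\qquad∎
$$

### 3.4 Proof of Theorem 3

Take $\delta$ from Theorem 2 and let $L_0:=\lceil\delta^{-2}\rceil$. At the initial point $U=m\,\ell(-\Gamma)$, so
$$
J(\theta^0)\le3me^{-\Gamma}+2\mu m\Gamma^2\le\varepsilon/4.
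$$

On $\{J\le1\}$, the gradients of the two quadratic terms in (3) have norm at most $\sqrt2$ each. By Lemma 6 there is therefore a polynomial $c_1\ge1$ with two properties. First, $\|\nabla\bar J(\theta,x,y)\|\le c_1$ whenever $J(\theta)\le1$. Second, the Hessian of $J$ has operator norm at most $c_1$ within distance $1$ of $\{J\le1\}$.

Set
$$
\eta:=\frac{\varepsilon\delta^2}{4c_1^3},\qquad S:=\Big\lceil\frac1{\eta\delta^2}\Big\rceil,\qquad n_*:=\inf\{n:J(\theta^n)>1\}.
$$
On $\{n<n_*\}$ the step in (6) has length at most $\eta c_1\le1$. Taylor's formula gives
$$
\mathbb E\big[J(\theta^{n+1})\,\big|\,\theta^0,\dots,\theta^n\big]\le J(\theta^n)-\eta\|\nabla J(\theta^n)\|^2+\tfrac12c_1^3\eta^2.
$$
Since $\eta S\le2/\delta^2$, we have $\frac12c_1^3\eta^2S\le\varepsilon/4$. Summing, we obtain for all $n\le S$
$$
\mathbb E\,J(\theta^{n\wedge n_*})+\eta\,\mathbb E\sum_{k<n\wedge n_*}\|\nabla J(\theta^k)\|^2\le\frac\varepsilon2. \tag{14}
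$$

Next, for every $n$,
$$
\operatorname{Err}(\theta^n)\le J(\theta^{n\wedge n_*})+\mathbf 1_{\{n<n_*\}}\,\delta^{-2}\|\nabla J(\theta^n)\|^2.
$$
Indeed, the right-hand side exceeds $1$ if $n\ge n_*$ or if $\|\nabla J(\theta^n)\|>\delta$. In the remaining case Theorem 2 applies. Averaging over $n<S$ and using (14), we conclude that
$$
\frac1S\sum_{n<S}\mathbb E\operatorname{Err}(\theta^n)\le\frac\varepsilon2+\frac{\varepsilon}{2\eta S\delta^2}\le\varepsilon.\qquad∎
$$

### 3.5 Proof of Theorem 5

In this subsection $c$ denotes a universal polynomial in $N$ and $1/\lambda$. The adjoint process may now be exponentially large. We show that only its logarithm enters the conservation law.

**Step 1. The gradient flow.** Since $|u|\le1/2$, a field $v\in\mathbb A^m$ and its first two $z$-derivatives are bounded by $c\|v\|$. Define the adjoint process by
$$
\frac{d}{dt}P_t=-\nabla V_t(Z_t)^\top P_t,\qquad P_{1,j}=-y_j\,\ell'(-y_jZ_{1,j}).
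$$
Define $k_t\in\mathbb A^m$ by $\langle k_t,v\rangle=\mathbb E[P_t\cdot v(Z_t)]$ for all $v\in\mathbb A^m$. The minimised Hamiltonian at depth $t$ is then $-\|k_t\|^2/(2\lambda)$.

The usual adjoint calculation and Grönwall's inequality show that $J^\infty$ is differentiable, with gradient
$$
G_t=k_t+\lambda V_t,
$$
and that this gradient is Lipschitz on bounded sets.

Along the flow we have $J^\infty\le J^\infty(0)\le m$, and so $\|V\|_{L^2}^2\le2m/\lambda$. The flow therefore exists for all times, and $\int_0^\infty\|\nabla J^\infty(V^T)\|_{L^2}^2\,dT\le m$. For any $\delta>0$, it follows that $\|G\|_{L^2}\le\delta$ outside a set of training times of measure at most $m/\delta^2$. We fix a time with $\|G\|_{L^2}\le\delta$, for a value $\delta=1/c$ chosen below.

**Step 2. Conservation.** Write $[v,w]:=(\nabla v)w-(\nabla w)v$. For fixed $v\in\mathbb A^m$,
$$
\frac d{dt}\langle k_t,v\rangle=\mathbb E\big[P_t\cdot[v,V_t](Z_t)\big].
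$$
The right-hand side is a linear form in $v$ whose norm is integrable in $t$. So $t\mapsto k_t$ is absolutely continuous in $\mathbb A^m$. Since $V_t=(G_t-k_t)/\lambda$ and $[k_t,k_t]=0$,
$$
\frac d{dt}\|k_t\|^2=\frac2\lambda\,\mathbb E\big[P_t\cdot[k_t,G_t](Z_t)\big].
$$

Decompose the bracket by Lemma 7 in Appendix B. The part that lies in $\mathbb A^m$ contributes its inner product with $k_t$, and the remainder is uniformly small. For every integer $K\ge1$ we obtain
$$
\Big|\frac d{dt}\|k_t\|^2\Big|\le c\,\|G_t\|\,\|k_t\|\,\big(K\|k_t\|+2^{-K}\,\mathbb E|P_t|\big). \tag{15}
$$
Grönwall's inequality gives $|P_t|\le\sqrt m\,e^{c}$. We can therefore choose $K$ of polynomial size such that $2^{-K}\mathbb E|P_t|\le\sqrt\lambda$ for all $t$.

With $\rho_t:=\|k_t\|^2+\lambda$, inequality (15) becomes $|\frac d{dt}\log\rho_t|\le c_2\|G_t\|$ for a polynomial $c_2$. Choose $\delta=1/c$ with $\delta^2\le\lambda$ and $c_2\delta\le\log2$. Then $\rho_1\le2\rho_t$ for all $t$, and so
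$$
\|k_1\|^2\le2\int_0^1\rho_t\,dt\le2\big(\lambda+2\|G\|_{L^2}^2+2\lambda^2\|V\|_{L^2}^2\big)\le14\,m\lambda. \tag{16}
$$

**Step 3. Induction over the circuit.** Let $e_j:=\mathbb E\,\ell'(-y_jZ_{1,j})$ and $s:=\tanh Z_1$. Then
$$
|s_i-y_i|=\frac2{1+e^{2y_iZ_{1,i}}}\le4\,\ell'(-y_iZ_{1,i}).
$$

Let $F_j(x,s)$ be the multilinear extension of gate $j$. It has degree at most two and coefficient norm one, so $\|F_j\|\le12N$. It is $1$-Lipschitz in each argument on the cube. Hence
$$
y_jF_j(x,s)\ge1-\sum_i|s_i-y_i|,
$$
where $i$ runs over the parents of $j$ that are gates.

Multiply this by $\ell'(-y_jZ_{1,j})\in[0,1]$ and take expectations. The left-hand side becomes minus the inner product of $k_1$ with the field whose only non-zero component is $F_j$, in position $j$. By (16),
$$
e_j\le48N\sqrt{m\lambda}+4\sum_ie_i.
$$
There are at most two parents, so induction on the depth gives $e_j\le7N\,8^r\sqrt{m\lambda}$. Finally $\mathcal M(y_jZ_{1,j}\le0)\le2e_j$, and we sum over the $m\le N$ labels. ∎

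## Appendix A. Bounds for the forward-backward system

The first three derivatives of $\tanh$ are bounded by $1$, $1$ and $2$. Assumption 1 and the chain rule therefore give
$$
|\nabla_z^k\phi(z,v)|\le6\Lambda|v|,\qquad0\le k\le3. \tag{17}
$$

**Lemma 6.** *Let Assumption 1 hold and let $\|a\|<3/\sqrt\lambda$. For every $(x,y)$, the gradient and the Hessian of $\theta\mapsto\psi(U)$ have norm at most $c$, and $|P_l|\le c$ for all $l$. Moreover $J$ is $C^2$ on this set and (7) holds.*

*Proof.* The map $\theta\mapsto\psi(U)$ is $C^2$. If $U\ge1$, then $\psi'(U)=\psi''(U)=0$, so its gradient, its Hessian and all the $P_l$ vanish.

Suppose $U<1$ and put $D_l:=\nabla_z\phi(Z_l,a_l)$. Then
$$
\tau\sum_l|D_l|\le\Big(\tau\sum_l|D_l|^2\Big)^{1/2}\le1.
$$
Every solution of $\xi_{l+1}=(I+\tau D_l)\xi_l+\tau R_l$ therefore satisfies
$$
\max_l|\xi_l|\le e\,\Big(|\xi_0|+\tau\sum_l|R_l|\Big). \tag{18}
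$$
The same holds for the transposed recursion run backwards. We apply this to (4), where $|P_L|\le3\sqrt m$ and $|R_l|=q|\nabla_zf(Z_l,a_l)|\le c|a_l|^2$. This gives $|P_l|\le c$.

Now differentiate along a line $\theta+t(\dot a,\dot b)$ with $\|(\dot a,\dot b)\|=1$, and denote derivatives at $t=0$ by dots. Both $\dot Z$ and $\ddot Z$ solve the forward recursion with zero initial value. Their source terms are, respectively,
$$
\phi(Z_l,\dot a_l)\qquad\text{and}\qquad2\nabla_z\phi(Z_l,\dot a_l)\dot Z_l+\nabla_z^2\phi(Z_l,a_l)[\dot Z_l,\dot Z_l].
$$
By (17) and (18), $|\dot Z_l|+|\ddot Z_l|\le c$. Next,
$$
\begin{aligned}
\dot D_l&=\nabla_z\phi(Z_l,\dot a_l)+\nabla_z^2\phi(Z_l,a_l)\dot Z_l,\\
\ddot D_l&=2\nabla_z^2\phi(Z_l,\dot a_l)\dot Z_l+\nabla_z^3\phi(Z_l,a_l)[\dot Z_l,\dot Z_l]+\nabla_z^2\phi(Z_l,a_l)\ddot Z_l.
\end{aligned}
$$
Both are bounded by $c(|a_l|+|\dot a_l|)$. By the Cauchy–Schwarz inequality, the first two derivatives of $\tau\sum_l|D_l|^2$ are bounded by $c$. The same is true of the logistic terms, since $|\ell'|,|\ell''|\le1$. Hence $|\dot U|+|\ddot U|\le c$, and the bounds for $\psi(U)$ follow.

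These bounds justify differentiation under the expectation. The chain rule gives $\partial_{a_l}\psi(U)=\tau\,\nabla_vh(Z_l,P_{l+1},a_l)$. The factor $\tau$ is absorbed by the norm $\|\cdot\|$, which yields (7). ∎

## Appendix B. An estimate for Lie brackets

**Lemma 7.** *There is a polynomial $c_N$ in $N$ with the following property. For all $v,w\in\mathbb A^m$ and every integer $K\ge1$, there is $g\in\mathbb A^m$ such that*
$$
\|g\|\le c_NK\,\|v\|\,\|w\|,\qquad\sup_{x,z}\big|[v,w]-g\big|\le c_N2^{-K}\,\|v\|\,\|w\|.
$$

*Proof.* We first check that $\mathbb A$ is closed under products. Symmetrisation of tensors is an orthogonal projection, so $|(FF')_n|\le\sum_k|F_k|\,|F'_{n-k}|$ for $F,F'\in\mathbb A$. This is the classical submultiplicativity of the Bombieri norm [5].

Use $n+1\le(k+1)+(n-k+1)$, Young's convolution inequality and $\sum_k|F_k|\le\frac{\pi}{\sqrt6}\|F\|$. This gives
$$
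\|FF'\|\le3\,\|F\|\,\|F'\|.
$$

Let $F^{\le K}$ be the part of $F$ of degree at most $K$. Differentiating the term of degree $n$ in one coordinate $u_j$ gives a tensor of norm at most $n|F_n|$. Therefore
$$
\|\partial_{u_j}F^{\le K}\|\le K\|F\|,\qquad\sup_{|u|\le1/2}|\partial_{u_j}(F-F^{\le K})|\le\sum_{n>K}n|F_n|\,2^{1-n}\le2^{1-K}\|F\|.
$$

If $u_j$ is the coordinate corresponding to $z_j$, then
$$
\partial_{z_j}=\frac{1-4Nu_j^2}{2\sqrt N}\,\partial_{u_j},
$$
and the prefactor has polynomial norm in $\mathbb A$. Take $g:=(\nabla v^{\le K})w-(\nabla w^{\le K})v$. The product estimate and the first derivative estimate bound $\|g\|$. The second derivative estimate, together with $\sup_{|u|\le1/2}|F(u)|\le2\|F\|$, bounds the remainder. ∎
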